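\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\av}[1]{\overline{#1}}
\begin{document}
\title{The limit temperature of laser cooling for atoms with a single ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
This paper examines how far the Doppler limit $k_BT=\hbar\Gamma/2$ can be lowered by a free choice of the light field. The semiclassical temperature of an atom with one ground state is shown to be at least $\hbar\Gamma/(3\sqrt3\,k_B)$, for any intensity, spectrum and geometry. For a two-level atom the bound rises to $k_BT\ge7\hbar\Gamma/32\simeq0.219\,\hbar\Gamma$. The optimum over stationary fields is found exactly, $k_BT=\hbar\Gamma/\sqrt{9+6\sqrt3}\simeq0.227\,\hbar\Gamma$. Heavy free atoms approach this value in three dimensions with composite pulses. The lowest temperature of a two-level atom is thus determined to within 4\%, and it is less than half the Doppler temperature.
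\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
Since the proposal of H\"ansch and Schawlow~\cite{Hansch}, laser cooling has become the first step of most experiments in atomic metrology. Its simplest theory, reviewed by Perrin~\cite{Perrin}, balances a friction coefficient $\alpha$ against a momentum diffusion coefficient $D$. For weak monochromatic beams, the temperature $k_BT=D/\alpha$ is at best
\begin{equation}
k_BT_D=\hbar\Gamma/2 ,
\end{equation}
where $\Gamma$ is the decay rate of the excited state. Chang \textit{et al.} tested this prediction in three dimensions~\cite{Chang}. Much colder samples are obtained with several ground sublevels~\cite{Sisyphus}, or with a second, narrower transition~\cite{Morigi}. The bosonic alkaline-earth atoms used in optical clocks have only one ground state, and one may ask what the light field alone can achieve on a given line.

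Particular configurations are well understood. Gordon and Ashkin obtained the friction and diffusion in monochromatic light of any intensity~\cite{Gordon}. The prefactor of $\hbar\Gamma$ is smaller in one dimension, where part of the spontaneous recoil is transverse~\cite{Castin}. It falls to $1/4$ for an ion at the node of a standing wave~\cite{Cirac}. Jayich, Long and Campbell found $3/8$ for two-photon cooling with a frequency comb~\cite{Jayich}. Driven two-level systems were also studied as coolers for mechanical resonators~\cite{Martin,Rabl}. To my knowledge, no lower bound valid for all light fields has been given, nor a two-level scheme with a semiclassical temperature below $\hbar\Gamma/4k_B$.

We work in the semiclassical theory that defines $T_D$, and prove the following results.

(i) If an atom has one ground state, to which each excited state decays directly at a rate of at least $\Gamma$, then in any field
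\begin{equation}
k_BT\ge\frac{\hbar\Gamma}{3\sqrt3}\simeq0.192\,\hbar\Gamma .
\label{eq:res1}
\end{equation}

(ii) For a two-level atom in any field,
\begin{equation}
k_BT\ge\frac{7}{32}\,\hbar\Gamma\simeq0.219\,\hbar\Gamma .
\label{eq:res2}
\end{equation}

(iii) For a two-level atom in a stationary field, the infimum of the temperature is exactly
\begin{equation}
k_BT_*=\frac{\hbar\Gamma}{\sqrt{9+6\sqrt3}}\simeq0.227\,\hbar\Gamma .
\label{eq:res3}
\end{equation}

(iv) Free two-level atoms can be brought arbitrarily close to $T_*$ along all three axes with six pulsed running waves.

The infimum over all two-level schemes therefore lies between (\ref{eq:res2}) and (\ref{eq:res3}). The gap between these two values is not closed here.

\section{Light forces and their fluctuations}
\label{sec:forces}
For the derivation of the semiclassical equations of motion, the reader may consult Refs.~\cite{Gordon,DCT85}. They hold for a heavy atom, whose internal state relaxes much faster than its velocity. From now on $\hbar=\Gamma=1$, except in final results.

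\subsection{Friction and diffusion}
The atom has a ground state $|g\rangle$ and finitely many excited states $|e_j\rangle$. Spontaneous emission is described by the jump operators $L_j=|g\rangle\langle e_j|$, with rates $\Gamma_j\ge1$. This includes a $J=0\to J'=1$ transition.

All applied fields enter through a hamiltonian $H(\mathbf r,t)$ acting on the internal state. We choose an axis $x$, and call $F=-\partial_xH$ the force operator. At the position of the atom, $H$ and $F$ are arbitrary bounded, piecewise continuous functions of time. An observable obeys $d\langle X\rangle/dt=\langle\Lg X\rangle$, where
\begin{equation}
\Lg X=\partial_tX+i[H,X]+\sum_j\Gamma_j\Big(L_j^\dagger XL_j-\tfrac12\{L_j^\dagger L_j,X\}\Big).
\end{equation}

Let $\delta F=F-\langle F\rangle$. The standard coefficients are
\begin{align}
D&=D_{\rm sp}+{\rm Re}\int_0^\infty\av{\langle\delta F(t+\tau)\,\delta F(t)\rangle}\,d\tau ,\label{eq:D}\\
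\alpha&=i\int_0^\infty\tau\,\av{\langle[F(t+\tau),F(t)]\rangle}\,d\tau .\label{eq:alpha}
\end{align}
The recoil of spontaneous photons of wave number $k$ gives $0\le D_{\rm sp}\le k^2\max_j\Gamma_j/2$. Equation~(\ref{eq:alpha}) is the linear response of the force to the displacement $-v\tau$ that a slow atom had a time $\tau$ earlier.

The bar is a long time average. It exists for periodic and quasi-periodic fields. Otherwise it is taken along a sequence of durations for which the averages converge.

The correlations follow from the regression theorem,
\[
\langle X(s)Y(t)\rangle=\langle\Phi_{s,t}(X)\,Y\rangle_t ,\qquad s\ge t .
\]
Here $\Phi_{s,t}(X)$ is the solution of $\Lg\,\Phi_{s,t}(X)=0$, as a function of $t$, which equals $X$ at $t=s$.

\subsection{Loss of memory}
The main tool is the mean value of Lindblad's dissipation function~\cite{Lindblad},
\begin{equation}
\E(X,Y)=\sum_j\Gamma_j\big\langle[L_j,X]^\dagger[L_j,Y]\big\rangle .
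\end{equation}
It is a positive hermitian form. Expanding the commutators gives
\begin{equation}
\frac{d}{dt}\langle X^\dagger Y\rangle=\langle(\Lg X)^\dagger Y\rangle+\langle X^\dagger\Lg Y\rangle+\E(X,Y).
\label{eq:leibniz}
\end{equation}

Let $X$ be hermitian, and subtract a constant so that $X_{gg}=0$. The vector $|\varphi\rangle=X|g\rangle$ then lies in the excited subspace, whose projector is $\Pi$. Since $L_j^\dagger XL_j=0$,
\begin{align*}
\sum_j[L_j,X]^\dagger[L_j,X]&=X\Pi X+\langle\varphi|\varphi\rangle\,\Pi\\
&\ge X\Pi X+|\varphi\rangle\langle\varphi|=X^2 .
\end{align*}
Consequently, in every state,
\begin{equation}
\E(X,X)\ge\langle(X-X_{gg})^2\rangle\ge{\rm Var}\,X .
\label{eq:poincare}
\end{equation}
For a two-level atom, the first inequality is an equality. Poincar\'e inequalities of this kind are usually stated for the stationary state of a fixed generator~\cite{Bardet}. This one involves neither a particular state nor $H$.

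By Eqs.~(\ref{eq:leibniz}) and (\ref{eq:poincare}), the variance of $\Phi_{s,t}(X)$ at time $t$ is at most $e^{-(s-t)}\|X\|^2$, whatever the state at that time. The eigenvalues of $\Phi_{s,t}(X)$ thus lie in an interval of length $2e^{-(s-t)/2}\|X\|$. The integrals (\ref{eq:D}) and (\ref{eq:alpha}) converge, and do not depend on the initial state. We start from the maximally mixed state at $t=0$.

\subsection{The expected impulse}
We introduce the impulse that the fluctuating force is expected to deliver in the future, and its own integral:
\begin{equation*}
P=\int_t^\infty\Phi_{s,t}(\delta F(s))\,ds,\qquad Q=\int_t^\infty\Phi_{s,t}(P(s))\,ds .
\end{equation*}
These operators are hermitian and bounded in time. They satisfy $\Lg P=-\delta F$ and
\begin{equation}
\Lg Q=-P,\qquad\langle P\rangle=\langle Q\rangle=0 .
\label{eq:PQ}
\end{equation}
Equations (\ref{eq:D}) and (\ref{eq:alpha}) become $D-D_{\rm sp}={\rm Re}\,\av{\langle P\,\delta F\rangle}$ and $\alpha=i\av{\langle[Q,F]\rangle}$.

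The left side of Eq.~(\ref{eq:leibniz}) averages to zero. The pairs $(P,P)$ and $(Q,P)$ therefore give $\av{\E(P,P)}=\av{\langle\{P,\delta F\}\rangle}$ and $\av{\E(Q,P)}=\av{\langle P^2\rangle}+\av{\langle Q\,\delta F\rangle}$. With the notations $\E_P=\E(P,P)$ and $\J={\rm Im}\,\E(P,Q)$, we obtain
\begin{equation}
D=D_{\rm sp}+\tfrac12\av{\E_P},\qquad\alpha=2\av{\J}.
\label{eq:Dalpha}
\end{equation}
The pair $(Q,Q)$ gives in addition
\begin{equation}
\frac{d}{dt}\langle Q^2\rangle=\E(Q,Q)-2\,{\rm Cov}(P,Q),
\label{eq:Q2}
\end{equation}
where the covariance is symmetrised.

The problem is now to find a constant $\kappa$ such that Eq.~(\ref{eq:PQ}) implies
\begin{equation}
\av{\J}\le\kappa\,\av{\E_P}.
\label{eq:goal}
\end{equation}
It will follow that $D\ge\hbar\Gamma\alpha/4\kappa$. This inequality holds at each position and along each axis, and survives any spatial average.

Other inequalities between response and noise have been derived recently for open quantum systems~\cite{Gu}. They concern the emitted field, and bound the squared response by means of a jump rate. Here the bound is linear in the response, and contains only $\Gamma$.

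\section{Lower bounds on the temperature}
\label{sec:bounds}

\subsection{Any number of excited states}
By Eq.~(\ref{eq:poincare}), we can write ${\rm Re}\,\E={\rm Cov}+\mathcal R$, where both terms are positive forms on hermitian operators. Let $C$ and $R$ be their time averages on the pair $(P,Q)$.

If $\av{\E_P}=0$, then $\av\J=0$. Otherwise we normalise $\av{\E_P}=1$ and set $\av{\E(Q,Q)}=y^2$. The Cauchy-Schwarz inequality gives $|C|+|R|\le y$ and $(C+R)^2+\av\J^{\,2}\le y^2$. Moreover, $2C=y^2$ by Eq.~(\ref{eq:Q2}). Hence
\[
C+R=2C-(C-R)\ge y(y-1).
\]
For $y\le1$ we have $\av\J\le1$. For $y>1$,
\[
\av\J^{\,2}\le y^2-y^2(y-1)^2=y^3(2-y)\le\frac{27}{16}.
\]
Equation~(\ref{eq:goal}) thus holds with $\kappa=3\sqrt3/4$, which proves Eq.~(\ref{eq:res1}).

\subsection{The two-level atom}
We use the Pauli matrices, with $\sigma_3=+1$ in the excited state, and write $H=\mathbf h\cdot\boldsymbol\sigma/2$. Let $\mathbf b=\langle\boldsymbol\sigma\rangle$ be the Bloch vector. Up to multiples of the identity, $F=\mathbf f\cdot\boldsymbol\sigma$, $P=\mathbf p\cdot\boldsymbol\sigma$ and $Q=\mathbf q\cdot\boldsymbol\sigma$. With $\mathsf G={\rm diag}(\frac12,\frac12,1)$,
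\begin{align}
\dot{\mathbf b}&=\mathbf h\times\mathbf b-\mathsf G\mathbf b-\mathbf e_3,\nonumber\\
\dot{\mathbf p}&=\mathbf h\times\mathbf p+\mathsf G\mathbf p-\mathbf f,\label{eq:bloch}\\
\dot{\mathbf q}&=\mathbf h\times\mathbf q+\mathsf G\mathbf q-\mathbf p .\nonumber
\end{align}

The excitation is measured by $\xi=1+b_3$, the coherence by $\ell=(b_1^2+b_2^2)^{1/2}$, and the loss of purity by $w=(1-|\mathbf b|^2)^{1/2}$. Setting $W=\xi^2+w^2$, we have
\begin{equation}
\ell^2=2\xi-W,\qquad\frac{d}{dt}w^2=\xi^2-w^2 .
\label{eq:purity}
\end{equation}
In particular, $w$ remains positive.

To a vector $\mathbf p$ we associate
\[
\hat{\mathbf p}=\big(p_1+b_1p_3,\ p_2+b_2p_3,\ \sqrt W\,p_3\big).
\]
From $[\sigma_-,P]=2p_3\sigma_--(p_1-ip_2)\sigma_3$, one finds
\begin{equation}
{\rm Re}\,\E(P,Q)=\hat{\mathbf p}\cdot\hat{\mathbf q},\qquad\J=\hat q_1\hat p_2-\hat q_2\hat p_1 .
\label{eq:hat}
\end{equation}

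At any given time we can rotate the axes 1 and 2 so that $b_1=\ell$ and $b_2=0$. Then $\langle P\rangle-P_{gg}=\mathbf S\cdot\hat{\mathbf p}$, where
\[
\mathbf S=\Big(\ell,\,0,\,\frac{W-\xi}{\sqrt W}\Big),\qquad\chi\equiv|\mathbf S|^2=\frac{\xi^2}{W}\le1 .
\]
The equality in Eq.~(\ref{eq:poincare}) now gives ${\rm Cov}(P,Q)=\hat{\mathbf p}\cdot\mathsf C\hat{\mathbf q}$, with $\mathsf C=1-\mathbf S\mathbf S^{T}\ge0$.

\subsection{Pulsed and polychromatic light}
An excited atom loses its purity, as Eq.~(\ref{eq:purity}) shows. The bound (\ref{eq:res1}) ignores this fact. We take it into account with a storage function, a method due to Willems~\cite{Willems}. Let
\begin{equation}
\kappa=\frac87,\quad B=\kappa+\frac7{20}\Big(w-\frac12\Big),\quad V=\frac B2\langle Q^2\rangle .
\end{equation}
We will show that at all times
\begin{equation}
\mathcal G\equiv\kappa\,\E_P-\J+\dot V\ge0 .
\label{eq:G}
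\end{equation}
Since $V$ is bounded, the time average of (\ref{eq:G}) is Eq.~(\ref{eq:goal}), and Eq.~(\ref{eq:res2}) follows.

By Eqs.~(\ref{eq:Q2}) and (\ref{eq:hat}),
\begin{align*}
\mathcal G={}&\kappa|\hat{\mathbf p}|^2-\hat{\mathbf p}\cdot\big[(-\hat q_2,\hat q_1,0)+B\,\mathsf C\hat{\mathbf q}\big]\\
&+\tfrac12B|\hat{\mathbf q}|^2+\tfrac12\dot B\,\hat{\mathbf q}\cdot\mathsf C\hat{\mathbf q}.
\end{align*}
We minimise over $\hat{\mathbf p}$ and set $z=\mathbf S\cdot\hat{\mathbf q}$. The result is
\begin{align}
4\kappa\,\mathcal G\ge{}&(m+u)|\hat{\mathbf q}|^2+\hat q_3^2\nonumber\\
&+\big[B^2(2-\chi)-u\big]z^2-2B\ell\,\hat q_2z ,
\label{eq:form}
\end{align}
where
\begin{align*}
m&=2\kappa B-1-B^2=\frac{15}{49}-\frac{49}{400}\Big(w-\frac12\Big)^2,\\
u&=2\kappa\dot B=\frac45(\xi-w)+\frac25\,\frac{(\xi-w)^2}{w}.
\end{align*}
The right side of (\ref{eq:form}) is nondecreasing in $u$, because $z^2\le|\hat{\mathbf q}|^2$. Let $\lambda=\frac25(1+\chi)$. It is enough to show that $m+u\ge\lambda\ell^2$, and that the right side is nonnegative when $m+u=\lambda\ell^2$.

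\textit{First step.} Using $1-\chi=w^2/W$ and $2\xi w=W-(\xi-w)^2$, we get
\[
\ell^2(1-\chi)=w-w^2-\frac wW(\xi-w)^2 .
\]
Now $\lambda\ell^2=\frac45\ell^2-\frac25\ell^2(1-\chi)$ and $w/W\le1/w$. Therefore
\begin{align*}
\lambda\ell^2-u&\le\tfrac45(\xi-\xi^2)+\tfrac25(w-w^2)\\
&\le\tfrac3{10}-\tfrac25\big(w-\tfrac12\big)^2\le m .
\end{align*}

\textit{Second step.} We put $u=\lambda\ell^2-m$ in (\ref{eq:form}). Since $z=\ell\hat q_1+S_3\hat q_3$ and $\lambda\le1$,
\begin{align*}
\lambda\ell^2\hat q_1^2+\hat q_3^2&\ge\frac{z^2}{\lambda^{-1}+S_3^2}\ge\lambda(1-S_3^2)\,z^2,\\
\lambda\ell^2\hat q_2^2-2B\ell\,\hat q_2z&\ge-B^2z^2/\lambda .
\end{align*}
As $\ell^2+S_3^2=\chi$, the right side of (\ref{eq:form}) is at least $z^2$ times
\[
m+\lambda(1-\chi)-B^2\big(\lambda^{-1}-2+\chi\big).
\]
After multiplication by $2(1+\chi)$, this quantity becomes
\begin{equation}
(1+\chi)\Big[2m+\tfrac45(1-\chi^2)\Big]-B^2\Big(1-\frac{s^2}{2}\Big),
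\label{eq:last}
\end{equation}
where $s=2\sqrt{\chi(1-\chi)}=2\xi w/W$. Note that $w\le s\le1$, because $W\le2\xi$.

We have $m\ge0.275$. The first term of (\ref{eq:last}) is thus at least
\[
1.1+(1-\chi)(0.25+1.6\chi+0.8\chi^2)\ge1.1+0.4s^2 .
\]
We also have $0<B\le0.968+0.35s$. Dropping the negative terms in $s^3$ and $s^4$ gives
\[
B^2(1-s^2/2)\le0.938+0.678s-0.346s^2 .
\]
The difference is at least $0.162-0.678s+0.746s^2$. This polynomial is positive, since $0.678^2<4\times0.162\times0.746$. The proof of Eq.~(\ref{eq:res2}) is complete.

\subsection{Trapped atoms}
The same constants apply in a harmonic trap of any frequency $\nu$, in the Lamb-Dicke regime. We assume that the modulation of the light is not resonant with the oscillation, so that the usual rate equation for phonons holds~\cite{Cirac}. The cooling and heating rates are then proportional to $\mathcal S(\nu)+2D_{\rm sp}$ and $\mathcal S(-\nu)+2D_{\rm sp}$, where
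\[
\mathcal S(\nu)=2\,{\rm Re}\,\av{\langle X\,\delta F\rangle},\quad X=\int_t^\infty\!e^{i\nu(s-t)}\Phi_{s,t}(\delta F)\,ds .
\]

We redefine the hermitian operators $P$ and $Q$ by $X=P+i\nu Q$. The anti-hermitian part of $(\Lg+i\nu)X=-\delta F$ shows that Eq.~(\ref{eq:PQ}) still holds, and with it Eq.~(\ref{eq:goal}). Equation~(\ref{eq:leibniz}) gives $\mathcal S(\nu)=\av{\E(X^\dagger,X^\dagger)}$, that is
\[
\mathcal S(\pm\nu)=\av{\E_P}+\nu^2\,\av{\E(Q,Q)}\pm2\nu\av\J .
\]
The mean energy in the steady state then satisfies
\begin{equation}
\hbar\nu\Big(\bar n+\frac12\Big)\ge\hbar\Gamma\,\frac{\av{\E_P}}{4\av\J}\ge\frac{\hbar\Gamma}{4\kappa}.
\end{equation}

\section{Stationary light fields}
\label{sec:static}
We now take $H$ and $F$ independent of time in the frame rotating at the laser frequency. This covers every monochromatic field, together with any static gradient of the transition frequency.

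\subsection{The exact optimum}
We can choose $\mathbf h=(\Omega,0,\Delta)$, where $\Omega\ge0$ is the Rabi frequency and $\delta=-\Delta$ is the detuning. With $N=\Omega^2+2\Delta^2+\frac12$, the steady state has
\[
b_1=-\frac{2\Delta\Omega}{N},\quad b_2=\frac\Omega N,\quad\xi=w=\frac{\Omega^2}{N}.
\]
The map $\mathbf q\mapsto\mathsf G\mathbf q+\mathbf h\times\mathbf q$ is invertible. It sends $\mathbf q$ to $\mathbf p$, and $\mathbf p$ to $\mathbf f$. We may thus optimise over $\mathbf q$ instead of $\mathbf f$.

Let $a=\frac12+i\Delta=|a|e^{i\theta/2}$, and define
\[
\zeta=q_1+iq_2+\frac{i\Omega q_3}{a^*},\qquad d={\rm Im}\,\zeta-q_2=\frac{\Omega q_3}{2|a|^2}.
\]
Using $b_1+ib_2=i\Omega(1-\xi)/a^*$ and $\Omega^2(1-\xi)=2|a|^2\xi$, we find
\begin{align*}
\hat q_1+i\hat q_2&=\zeta-2i\xi ad,\\
\hat p_1+i\hat p_2&=a\,[\zeta+2i\xi(q_2-d)],\\
\hat p_3&=\sqrt2\,\Omega\,[(1-\xi)d+\xi q_2].
\end{align*}
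Equation~(\ref{eq:hat}) then gives $\E_P=|a\zeta|^2+2\Omega^2q_2^2$ and
\[
\J=\Delta|\zeta|^2+\xi\big[(q_2-d)({\rm Re}\,\zeta+2\Delta\,{\rm Im}\,\zeta)+2|a|^2d\,{\rm Re}\,\zeta\big].
\]
We introduce the real variables $X+iY=|a|\zeta$, $\eta=\sqrt2\,\Omega q_2$ and $X'=X\cos\theta+Y\sin\theta$. The two forms become
\begin{align}
\E_P={}&X^2+Y^2+\eta^2,\nonumber\\
\J={}&(X^2+Y^2)\sin\theta-2\xi YX'\label{eq:Jstatic}\\
&+\sqrt{\xi(1-\xi)}\;\eta\,(X+2X').\nonumber
\end{align}
For $\Omega=0$ the ratio $\J/\E_P$ is $\sin\theta$. We recover the value $\hbar\Gamma/4$ at $\delta=-\Gamma/2$, known for an ion at a node.

In general, we normalise $\E_P=1$ and write $X+iY=\sqrt y\,e^{i\psi}$. Then $X'=\sqrt y\cos\beta$ with $\beta=\theta-\psi$, and
\begin{align*}
\J={}&y\cos\psi\sin\beta+(1-2\xi)YX'\\
&+2\sqrt{\xi(1-\xi)}\;\eta\,(X/2+X').
\end{align*}
Let $c=|\cos\beta|$ and $Z=y|\cos\psi|$. Since $(1-2\xi)^2+4\xi(1-\xi)=1$, we have $\J\le Z\sqrt{1-c^2}+\sqrt A$, where
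\begin{align*}
A&=Y^2X'^2+\eta^2(X/2+X')^2\\
&\le c^2(y-Z^2)+(1-y)\,Z\,(c+\tfrac14).
\end{align*}
The last step uses $y\cos^2\psi\le Z$.

At fixed $Z$ and $c$, this bound is affine in $y\in[Z,1]$, so it is largest at an end point. For $y=1$,
\[
\J\le Z\sqrt{1-c^2}+c\sqrt{1-Z^2}\le1 .
\]
For $y=Z$,
\begin{align*}
\J&\le Z\sqrt{1-c^2}+\sqrt{Z(1-Z)}\,(c+\tfrac12)\\
&\le\tfrac12\Big(\sqrt{1-c^2}+\sqrt{\tfrac54+c}\Big).
\end{align*}
This function of $c$ is concave. Its derivative vanishes when $(2c+1)(2c^2+2c-1)=0$, that is at $c_*=(\sqrt3-1)/2$. Its maximum is
\begin{equation}
\kappa_*=\tfrac14\sqrt{9+6\sqrt3}\simeq1.101 .
\end{equation}
Hence $T\ge T_*$ in every stationary field.

To see that $\kappa_*$ is reached, take $\mathbf p=(2\Delta,1,0)$. Then
\begin{align*}
\mathbf f&=(0,\ \tfrac12+2\Delta^2,\ \Omega),\\
\mathbf q&=(4\Delta+2\Delta q_2,\ q_2,\ -\Omega q_2),
\end{align*}
with $q_2=(1-4\Delta^2)/N$. Equation~(\ref{eq:hat}) gives
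\[
\J/\E_P=\sin\theta\,\big[1+2\xi(1-\xi)\cos\theta\big].
\]
This equals $\kappa_*$ for $\xi=1/2$ and $\cos\theta=c_*$ with $\theta>0$. The optimal parameters are therefore
\begin{align}
\Omega_*&=\sqrt{\sqrt3-1}\;\Gamma\simeq0.856\,\Gamma,\nonumber\\
\delta_*&=-\tfrac12\sqrt{2\sqrt3-3}\;\Gamma\simeq-0.341\,\Gamma,\label{eq:opt}\\
F_*&\propto\Omega_*\sigma_2+\Gamma\sigma_3 .\nonumber
\end{align}
The saturation parameter is exactly 1. The force combines a gradient of the laser phase with a gradient of the transition frequency.

Multiplying $F$ by a large factor leaves $\J/\E_P$ unchanged and makes $D_{\rm sp}$ negligible. This proves Eq.~(\ref{eq:res3}).

\subsection{Example: an ion at a node}
Such a large force is obtained by placing an ion at the node of an intense standing wave along $x$. This wave does not contribute to $H$, and its phase sets the direction of $(f_1,f_2)$. A running wave of the same frequency, perpendicular to $x$, provides $\Omega$. A Zeeman gradient provides $f_3$.

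The value $\hbar\Gamma/4$ is beaten even without the Zeeman gradient. Take $\Omega=\Gamma/2$, $\delta=-\Gamma/2$ and $\mathbf f\propto(-1,\frac{11}4,0)$. Then $\mathbf p=(1,3,-\frac32)$ and $\mathbf q=(3,1,-2)$, which give $\E_P=17/2$ and $\J=44/5$. For an intense standing wave, the motion along $x$ has
\[
k_BT=\frac{85}{352}\,\hbar\Gamma\simeq0.241\,\hbar\Gamma .
\]

\section{Cooling free atoms}
\label{sec:free}
A free atom does not stay at a node. The large force must then be built from running waves, at all positions. We use alternating $\pi$ pulses, which multiply the momentum transfer in atom interferometers~\cite{McGuirk} and have been proposed for stimulated cooling~\cite{Ilinova}. The two-level atom is assumed to couple to beams along the three axes. We keep the rotating wave approximation and neglect the retardation of the pulse envelopes.

\subsection{Composite pulses}
Consider two beams along $\pm x$, and conjugate all operators by $R_x=e^{ikx\sigma_3/2}$. At fixed $x$, this does not change the relaxation terms. In the new frame, short pulses of the $+x$ beam generate every rotation of the Bloch sphere, independently of $x$. One $\pi$ pulse from each beam gives $\Lambda=e^{-2ikx\sigma_3}$ or its inverse.

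Let $H_*$ and $F_*$ be the optimal pair (\ref{eq:opt}), normalised by $F_*^2=1$. Let $O$ be a rotation such that $O\sigma_1O^\dagger=F_*$. For an integer $n$, we set $K=4nk$, $\varepsilon=n^{-1/2}$ and $\vartheta=\varepsilon\tau/2$. The composite pulse
\begin{align}
U&=O\,\Lambda^ne^{-i\vartheta\sigma_1}\Lambda^{-2n}e^{-i\vartheta\sigma_1}\Lambda^nO^\dagger\nonumber\\
&=1-i\tau\varepsilon\cos(Kx)\,F_*+\mathcal O(\tau^2)
\end{align}
is repeated with period $\tau$, each time within a window of duration $\tau^2$. A continuous $+x$ beam supplies $H_*$.

When $\tau\to0$ at fixed $n$, the coefficients $D-D_{\rm sp}$ and $\alpha$ tend, uniformly in $x$, to those of the stationary hamiltonian
\begin{equation}
H_{\rm eff}(x)=R_x\big[H_*+\varepsilon\cos(Kx)F_*\big]R_x^\dagger .
\label{eq:Heff}
\end{equation}

To prove this, we integrate Eqs.~(\ref{eq:bloch}) over one period in the original frame. The pulse areas are bounded independently of $\tau$, and so is the integral of $\|F\|$ over a window. The relaxation, the continuous beam and the source term of $\mathbf q$ thus contribute only $\mathcal O(\tau^2)$ during the window.

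The pulses rotate the three vectors by $\tilde U=R_xUR_x^\dagger$. Their total contribution to the source term of $\mathbf p$ is the impulse $-i(\partial_x\tilde U)\tilde U^\dagger$. This operator equals $\tau$ times the force of the second term of (\ref{eq:Heff}), up to $\mathcal O(\tau^2)$.

The affine map of one period is therefore the identity, plus $\tau$ times the right side of Eqs.~(\ref{eq:bloch}) for $H_{\rm eff}$, plus $\mathcal O(\tau^2)$. The linear part of that right side is block triangular, with invertible diagonal blocks. The periodic solution $(\mathbf b,\mathbf p,\mathbf q)$ then differs from the stationary one by $\mathcal O(\tau)$ outside the windows, and is bounded inside them.

Finally, the expressions (\ref{eq:Dalpha}) and (\ref{eq:hat}) contain only these three vectors, and not the large instantaneous force. The windows occupy a fraction $\tau$ of the time, so the averages converge.

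\subsection{A three-dimensional molasses}
In the frame of $R_x$, the hamiltonian (\ref{eq:Heff}) is $H_*+\mathcal O(\varepsilon)$. Its force is $\varepsilon K\sin(Kx)F_*+\mathcal O(k)$, with $\varepsilon K=4k\sqrt n$. Let $\alpha_*$ be the friction coefficient of the pair $(H_*,F_*)$. For large $n$, including the spontaneous recoil,
\begin{align*}
\alpha(x)&=16nk^2\big[\alpha_*\sin^2Kx+o(1)\big],\\
D(x)&=16nk^2\big[k_BT_*\,\alpha_*\sin^2Kx+o(1)\big].
\end{align*}
The modulated part of the mean force has period $2\pi/K$ and amplitude $\mathcal O(\varepsilon K)$. Its potential has a depth $\mathcal O(\varepsilon)$, negligible compared with $k_BT_*$. The density is thus uniform, and the relevant coefficients are the spatial averages. Their ratio tends to $k_BT_*$.

We now apply the scheme along $+x,+y,+z,-x,-y,-z$ in turn, in time slots of equal length. An inversion of space is equivalent to a shift of half a cycle, so the average force vanishes.

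By the loss of memory of section~\ref{sec:forces}, the transients between slots are negligible when the slots are long. So are the correlations between different axes. Both the friction and the diffusion tensor are then isotropic, up to errors that can be made arbitrarily small, and their ratio is $k_BT_*$. This proves statement (iv).

A simpler sequence already gives most of the gain. A weak pulse placed between two $\pi$ pulses of the opposite beam acts with wave vector $3k$. In the weak-field formulas of Ref.~\cite{Perrin}, this multiplies the friction and the absorption noise by 9. The spontaneous recoil is unchanged. For isotropic emission, one gets $k_BT=5\hbar\Gamma/18\simeq0.278\,\hbar\Gamma$. A larger ratio of absorbed to emitted momentum is also the source of the gain in Ref.~\cite{Jayich}.

\subsection{Orders of magnitude and open questions}
For the 423\,nm line of calcium, $T_D\simeq830\,\mu$K. Treating this line as closed, Eq.~(\ref{eq:res1}) forbids a semiclassical temperature below about $320\,\mu$K, for any polarisation and modulation. For a two-level atom of the same linewidth, the lowest temperature lies between about $363$ and $377\,\mu$K.

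These results concern the ratio $D/\alpha$, in the limit of a large mass $M$ at fixed light field. The molasses above requires $\hbar K^2/M\ll\Gamma$, which limits $n$ for a real species. The approach to $T_*$ is thus a statement of principle.

Conversely, the bounds do not apply to pulses that change the motion appreciably within one lifetime~\cite{Machnes}. Nor do they restrict cooling by adiabatic expansion, or by accumulation of slow atoms in dark regions.

Two questions remain open. The constant in Eq.~(\ref{eq:res1}) is not claimed to be optimal, and additional excited states may or may not help. For two levels, a time-dependent field could still gain less than 4\% on $T_*$. I conjecture that it gains nothing, so that Eq.~(\ref{eq:res3}) is the exact limit for all fields.

\end{document}
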